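# Optimal quantum metrology with a dissipative Jaynes–Cummings sensor driven beyond its critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The driven Jaynes–Cummings model can measure the amplitude of a signal field through the critical response of its dark state. The Fisher information reported for this sensor grows with the time $T$ as $T^2$ for qubit readout and as $T^{8/3}$ for photonic readout. Here we determine the best precision obtainable by reading out the qubit, with dissipation and state preparation included. If the qubit's dephasing rate is at most of the order of its decay rate $\kappa_q$, the optimal inverse Fisher information equals $(\Omega T)^{-4}+\kappa_q/(\Omega^4T^3)+\kappa/(\Omega^2T)$ within a constant factor, where $\Omega$ is the coupling and $\kappa$ the photon loss rate. At strong coupling the factor tends to one when the last term dominates, even with imperfect readout. The protocol uses a strong reference drive and repeated qubit readouts, and has no adiabatic stage. We also show that, without control or dissipation, the critical point is exactly the threshold for $T^4$ growth of the quantum Fisher information.

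## Teaser

A noisy qubit, read out repeatedly beyond the critical drive, measures a field at the limit set by photon loss alone.

## Introduction

The precision of a quantum sensor is limited by the available time and by dissipation [1]. Critical systems respond strongly to small parameter changes, but their sensitive states are slow to prepare [2]. A fair comparison between protocols must count the preparation time and the noise acting during it.

Lü *et al.* [3] realized a critical sensor with the driven Jaynes–Cummings model (JCM). They ramp the drive towards the critical point and measure the qubit population, which tolerates leakage from the dark state. The ideal Fisher information along their ramp is $1+k^2T^2$, with $k$ the ramp coefficient. Chen *et al.* [4] reached $T^{8/3}$ in the same model by measuring the photonic mode, at the cost of that tolerance. For other light–matter models, Gietka *et al.* [5] showed that quenching beyond a critical point can outperform approaching it.

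Outside critical metrology, qubit–oscillator echoes measure the same quantity [6,7], and the echo of Gilmore *et al.* [7] ideally scales as $T^4$. This growth ends when either the qubit or the oscillator superposition decoheres. Górecki *et al.* [8] showed that photon loss limits every protocol to $\Omega^2T/\kappa$ in our notation. They saturate this limit with squeezed states, assuming that the oscillator can be prepared and measured instantaneously. In the JCM both tasks must pass through a decohering qubit with finite coupling. To our knowledge, the optimum under this constraint has not been determined.

We obtain it by proving bounds for all protocols that read out the qubit and constructing protocols that match them. The construction keeps the resonator state between readouts, so that information survives many qubit lifetimes. It exceeds the scalings of Refs. [3,4] when photon loss is negligible. It beats repeated echoes by an unbounded factor when qubit decoherence dominates, and by a factor of at least $e$ in the loss-dominated limit.

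Several ingredients are known:

- back-action-evading force detection [9];
- conversion of the JC coupling into a quadrature coupling by strong driving [10];
- displacement sensing by qubit measurements of a modular quadrature [11,12];
- coarse-to-fine phase estimation [13].

An analogous crossover from $T^4$ to $T^3$ occurs in frequency estimation with a single qubit [14]. Our contributions are the finite-coupling bounds, the protocols that attain them under dissipation, and the exact law above the critical point.

## Results

### Model

We use the sensor of Ref. [3] and allow a known reference drive $u(t)$ in phase with the signal. With $\hbar=1$, $X=a+a^\dagger$ and $P=i(a^\dagger-a)$,

$$
H=\Omega\Big[a^\dagger\sigma_-+a\sigma_++\frac{\varepsilon+u}{2}(a+a^\dagger)\Big]
=\frac\Omega2\big[X(\sigma_x+\varepsilon+u)-P\sigma_y\big].\tag{1}
$$

Here $\sigma_-=|g\rangle\langle e|$ and $\varepsilon$ is the unknown rescaled amplitude. The system starts in $|0\rangle|g\rangle$ and obeys

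$$
\dot\rho=-i[H,\rho]+\kappa\mathcal L[a]+\kappa_q\mathcal L[\sigma_-]+\gamma_q\mathcal L[|e\rangle\langle e|],\tag{2}
$$

where $\mathcal L[O]=O\rho O^\dagger-\{O^\dagger O,\rho\}/2$. We write $\Gamma=(3\kappa_q+\gamma_q)/4$. For $u=0$ the discrete spectrum collapses at the critical point $\varepsilon=1$ [15].

A *protocol* may apply known linear drives to the resonator. It may also apply arbitrary operations and measurements to the qubit and to ancillas coupled to the qubit, with feedback. These qubit operations are treated as instantaneous. Let $\mathcal F_{\rm opt}(T)$ be the supremum of the Fisher information of the measurement record over all protocols of total duration $T$. It does not depend on $\varepsilon$, because a constant $u$ shifts the working point.

### Enhancement beyond the critical point

First let the signal act alone, without control or dissipation. For every $\varepsilon>0$, the quantum Fisher information $\mathcal I$ of the evolved state satisfies (Sec. S1)

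$$
\lim_{T\to\infty}\frac{\mathcal I}{(\Omega T)^4}=\frac14\max\{0,\,1-\varepsilon^{-2}\}.\tag{3}
$$

No protocol can raise this coefficient above $1/4$ (Sec. S2). Any constant supercritical drive therefore achieves the optimal exponent, and a strong one approaches the optimal coefficient.

The mechanism is dressed-state polarization [15]. Above threshold the state splits into two branches whose $X$ quadratures move with velocities $\pm\Omega\sqrt{1-\varepsilon^{-2}}$. This suggests working far beyond the critical point.

### Precision limit

Every protocol obeys the three bounds (Sec. S2)

$$
\mathcal F\le\frac{\Omega^2T}{\kappa},\qquad
\mathcal F\le e^{\kappa T/2}\Big(\frac{\Omega^2T^2}{4}+\frac{\Omega^4T^3}{12\kappa_q}\Big),\qquad
\mathcal F\le e^{\kappa T/2}\Big(\frac{\Omega T}{2}+\frac{\Omega^2T^2}{4}\Big)^2.\tag{4}
$$

The first is the loss limit of Ref. [8]. The other two arise because the resonator is accessed through the qubit. Without dissipation, the third shows that the value $(\Omega T)^4/16$ of the echo in Ref. [7] is asymptotically optimal.

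Our main result is that these bounds can be matched. Define

$$
\Sigma(\gamma)=\frac1{(\Omega T)^4}+\frac{\gamma}{\Omega^4T^3}+\frac{\kappa}{\Omega^2T},\qquad
t_c=\frac1{(\kappa\Omega^2)^{1/3}}+\frac{\sqrt{\Gamma/\kappa}}{\Omega}.\tag{5}
$$

**Theorem.** *Let $\Omega T\ge1$ and $\kappa,\kappa_q,\gamma_q\le\Omega$. Then*

$$
\tfrac13\,\Sigma(\kappa_q)\le\frac1{\mathcal F_{\rm opt}(T)}\le C\,\Sigma(\Gamma).\tag{6}
$$

*Moreover,*

$$
\mathcal F_{\rm opt}(T)=[1-o(1)]\,\frac{\Omega^2T}{\kappa}\qquad\text{as }\ \kappa/\Omega\to0\ \text{ and }\ T/t_c\to\infty.\tag{7}
$$

*The right side of Eq. (6) and Eq. (7) are achieved using only $u(t)$, qubit population readouts and qubit resets. This remains true if each readout is independently wrong with probability $(1-V)/2$, for any fixed contrast $V>0$. The constant $C$ depends only on $V$.*

The two sides of Eq. (6) agree within a constant whenever $\gamma_q=O(\kappa_q)$. In that case Eq. (4) also shows that a time of order $t_c$ is necessary to approach the loss limit. Qubit decay, dephasing and readout errors can delay the onset of Eq. (7), but they do not reduce its coefficient.

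### Sensing protocol and performance

A reference pulse far above the critical amplitude displaces $P$ by a large amount. The qubit then precesses rapidly about $y$, and the term $X\sigma_x$ averages out. The remaining interaction commutes with $P$. Neither qubit readouts nor qubit errors can then change the value of $P$, in which the signal accumulates.

We divide the run into windows $I_j$. The qubit is reset at the start of each window and read out at its end, giving $s_j=\pm1$. The resonator is never reset. As the reference field grows, the record converges to the model (Sec. S3)

$$
dP=-\Big(\Omega\varepsilon+\frac\kappa2P\Big)dt+\sqrt\kappa\,dW,\qquad
\mathbb E[s_j\mid P]=Ve^{-\Gamma|I_j|}\cos\Big(\Omega\!\int_{I_j}\!P\,dt-\varphi_j\Big).\tag{8}
$$

Here $W$ is a Wiener process, $P(0)$ is a standard normal variable, and the phases $\varphi_j$ are set by $u$. Given the path $P$, the outcomes are independent.

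The first protocol compares two blocks of windows, one at each end of the run. Each block lasts at most $b\le T/2$, and the delay between them is $D=T-b$. Long windows supply the resolution and short ones remove the phase ambiguity. For $\kappa T\le1$ and any prescribed range $|\varepsilon|\le\varepsilon_{\max}$, an explicit estimator has root-mean-square error (Sec. S4)

$$
\delta\varepsilon\le\frac{e^{\kappa T/4}}{\Omega D}\Big[\sqrt{\kappa D}+52\sqrt{\kappa b}+C_V\frac{\sqrt{1+\Gamma b}}{\Omega b}\Big],\tag{9}
$$

where $C_V$ depends only on $V$. This holds in a single run, uniformly over the range, for a sufficiently large finite reference field. No feedback or preliminary estimate is needed. Widening the range adds short windows but costs no extra time.

The second protocol uses windows of equal length $\tau$, with $T$ and $b\le T/2$ multiples of $\tau$. At its working point, and for any $\kappa T$, the model (8) gives (Sec. S5)

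$$
\frac1{\mathcal F}\le\frac{e^{\kappa\tau/2}}{\Omega^2D^2}\Big[\kappa D\cosh x+\frac{e^{x+2\Gamma\tau}}{V^2x}\Big(\frac{2\tau}{b}+\frac{\kappa^2\tau D}{4}\Big)\Big],\tag{10}
$$

where $x=(4\Omega/\kappa)^2\sinh^2(\kappa\tau/4)\simeq\Omega^2\tau^2$. Equations (4), (9) and (10) imply the theorem (Sec. S6).

The table compares these results with independently repeated echoes in the same model (Sec. S7).

| Regime | Repeated echoes | This work |
|---|---|---|
| No dissipation | $(\Omega T)^4/16$ [7] | Echo proved optimal; error $O[(\Omega T)^{-2}]$ over any range |
| $\Gamma T\gg1$, negligible photon loss | $O(\Omega^4T/\Gamma^3)$ | Order $\Omega^4T^3/\Gamma$ |
| $T\gg t_c$, $\kappa\ll\Omega$ | At most $0.37\,\Omega^2T/\kappa$ | $[1-o(1)]\,\Omega^2T/\kappa$ |

The gain is already large at finite times. Take $V=1$ and the rates of Ref. [3]: $\Omega=2\pi\times20.9$ MHz, $\kappa=\gamma_q=0.08\ \mu\text{s}^{-1}$ and $\kappa_q=0.05\ \mu\text{s}^{-1}$. Then $t_c\approx0.1\ \mu$s, against a photon lifetime of $12.5\ \mu$s.

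- For $T=700$ ns, $\tau=5$ ns and $b=220$ ns, Eq. (10) gives $\mathcal F\ge1.9\times10^4$. The ideal dark-state value of Ref. [3] at this time is $50$.
- For $T=12\ \mu$s, $\tau=4$ ns and $b=1\ \mu$s, it gives more than $84\%$ of the loss limit.

These numbers evaluate Eq. (10) for the idealized model and are not predictions for that device.

## Discussion

We have determined the optimal precision of the dissipative JCM sensor with qubit readout. The Fisher information grows as $T^4$ while the system is coherent. It grows as $T^3$ after the qubit lifetime if photon loss is still negligible, and finally at the full rate $\Omega^2/\kappa$. At strong coupling this rate is reached long before one photon lifetime, without an external squeezer or a field detector.

The leading coefficient is exact in the dissipation-free and loss-dominated limits. Elsewhere the optimum is fixed only within a constant, and the constants in Eq. (9) are large and unoptimized. For $\gamma_q\gg\kappa_q$, a gap remains between the middle terms of the two bounds.

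Time is the resource that we have optimized. We have not minimized the photon number of the reference field, which a weakly anharmonic qubit would restrict. Readout and reset times are neglected. The windows must also be timed accurately on the scale of the fast precession, so the protocol lacks the timing tolerance of Ref. [3]. The optimum with a photon budget and slow readout remains open.

---

# Supplementary Materials

## S1. Quantum Fisher information across the critical point

Set $\Omega=1$ and $u=0$. Write $\psi_t=e^{-iHt}|0\rangle|g\rangle$ and $M=\varepsilon+\sigma_x$, so that $2H=MX-P\sigma_y$. Since $H$ is linear in $X$ and $P$, all moments of $\psi_t$ are finite. From $[X,P]=2i$,

$$
i[H,f(P)]=-Mf'(P),\qquad i[H,f(X)]=-\sigma_yf'(X).\tag{S1}
$$

In particular, $\|X\psi_t\|\le1+t$.

The matrix of $H$ in the number basis is real and anticommutes with photon parity. Parity followed by complex conjugation therefore fixes $\psi_t$ and reverses $X$. Hence $\langle X\rangle_t=0$, and

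$$
\mathcal I=\Big\|\int_0^Te^{iHt}X\psi_t\,dt\Big\|^2.\tag{S2}
$$

For $\varepsilon\ne1$ define $B=M^{-1}\sigma_y=(\varepsilon\sigma_y-i\sigma_z)/(\varepsilon^2-1)$. Conservation of $\|H\psi_t\|$ and the Pauli algebra give

$$
X\psi_t=BP\psi_t+O(1),\qquad B^2=\frac1{\varepsilon^2-1},\qquad B^\dagger B-B^2=\frac{2(1+\varepsilon\sigma_x)}{(\varepsilon^2-1)^2},\tag{S3}
$$

where $O(1)$ is a vector bounded uniformly in $t$.

**Below threshold.** Applying the first relation twice gives

$$
\|X\psi_t\|^2=B^2\|P\psi_t\|^2+O(1+\|X\psi_t\|+\|P\psi_t\|).
$$

Since $B^2<0$, both norms are bounded, and $\mathcal I=O(T^2)$.

**At threshold.** Here $M=2\Pi$, where $\Pi$ projects onto $\sigma_x=1$. We have $2(1-\Pi)H=-\sigma_yP\Pi$, so $\|P\Pi\psi_t\|$ is bounded. Equation (S1) then gives $\langle|P|^3\rangle_t=O(t)$. The excitation number $N=a^\dagger a+|e\rangle\langle e|$ obeys $\dot N=-P/2$, so $\langle X^2\rangle_t\le4\langle N\rangle_t+2=O(t^{4/3})$. Thus $\mathcal I=O(T^{10/3})$.

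**Above threshold.** Put $c=\varepsilon-1/\varepsilon$ and $v=\sqrt{1-\varepsilon^{-2}}$. We first show that $P/t\to-c$.

Since $\varepsilon-1\le M\le\varepsilon+1$, we can apply Eq. (S1) to monotone functions. It shows that the distribution of $P$ lies, in stochastic order, between the initial Gaussian shifted by $-(\varepsilon+1)t$ and by $-(\varepsilon-1)t$.

For a bounded function $w(P)$, evaluate $\langle X\psi_t,wB\psi_t\rangle$ in two ways. Either insert Eq. (S3) directly, or first commute $X$ to the right. Comparing the results gives

$$
\langle Pw(P)(1+\varepsilon\sigma_x)\rangle_t=O(\|w\|_\infty+\|w'\|_\infty).
$$

Choose $w=e^{isP/T}P/(P^2+T)$ with $s$ fixed, so that the right side is $O(T^{-1/2})$. At $t=\eta T$ with $\eta>0$ fixed, the stochastic bounds give $\langle T/(P^2+T)\rangle_t\to0$. Therefore $\langle e^{isP/T}(1+\varepsilon\sigma_x)\rangle_{\eta T}\to0$. By Eq. (S1),

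$$
\frac d{dt}\big\langle e^{is(P+ct)/T}\big\rangle_t=-\frac{is}{\varepsilon T}\big\langle e^{is(P+ct)/T}(1+\varepsilon\sigma_x)\big\rangle_t .
$$

Integration over $[0,T]$ and dominated convergence give $\langle e^{is(P/T+c)}\rangle_T\to1$ for every $s$. The stochastic bounds supply uniform integrability, so $\|(P/t+c)\psi_t\|\to0$.

With $\xi=X/t$, Eq. (S3) now yields $\|(\xi+cB)\psi_t\|\to0$. Multiplying by the bounded operator $(\xi-cB)/(1+|\xi|)$ and using $c^2B^2=v^2$, we find

$$
\|g(\xi)\psi_t\|\to0,\qquad g(\xi)=\frac{|\xi^2-v^2|}{1+|\xi|}.
$$

It remains to show that the sign of $\xi$ persists. Take a smooth, compactly supported $f$ that equals $\pm v$ in a neighborhood of $\pm v$. Both $|\xi-f(\xi)|$ and $(1+|\xi|)|f'(\xi)|$ are bounded by a multiple of $g$. The vector $\chi_t=e^{iHt}f(\xi)\psi_t$ thus satisfies

$$
\|\chi_t\|\to v,\qquad e^{iHt}X\psi_t=t[\chi_t+o(1)],\qquad
\|\dot\chi_t\|=\frac{\|f'(\xi)(\sigma_y+\xi)\psi_t\|}{t}=o(1/t).
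$$

Hence $\chi_{\eta T}-\chi_T\to0$ for each $\eta\in(0,1]$. By dominated convergence, the integral in Eq. (S2) equals $T^2[\chi_T/2+o(1)]$. This gives $\mathcal I/T^4\to v^2/4$ and proves Eq. (3).

## S2. Bounds for arbitrary protocols

Following the variational idea of Ref. [16], we move the parameter to places where its effect is easy to bound. Let the amplitude be $\varepsilon+\delta$, and transform the state by $U_t=e^{i\delta q(t)X/2}$ for a real smooth function $q$. This transformation commutes with all qubit and ancilla operations and changes linear drives only by scalars. It leaves the statistics of the record unchanged.

We have $U_tPU_t^\dagger=P-\delta q$ and $U_taU_t^\dagger=a-i\delta q/2$. The shift of the jump operator is equivalent to a Hamiltonian $-\kappa\delta qX/4$. The transformed state therefore obeys Eq. (2) at amplitude $\varepsilon$, with the additional Hamiltonian

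$$
\frac\delta2\,(fX+\Omega q\,\sigma_y),\qquad f=\Omega-\dot q-\frac\kappa2q.\tag{S4}
$$

The resonator now starts in the coherent state $|i\delta q(0)/2\rangle$.

A decay channel $\gamma\mathcal L[O]$ whose input field has coherent amplitude $\beta(t)$ acquires the Hamiltonian $i\sqrt\gamma(\beta^*O-\beta O^\dagger)$ [17]. The two terms in Eq. (S4) can thus be produced by coherent inputs of moduli $|\delta f|/(2\sqrt\kappa)$ and $\Omega|\delta q|/(2\sqrt{\kappa_q})$.

The entire protocol then becomes a $\delta$-independent measurement on a multimode coherent state. The quantum Fisher information of such a state is four times the squared norm of the derivative of its amplitude. Therefore

$$
\mathcal F\le q(0)^2+\frac1\kappa\int_0^Tf^2dt+\frac{\Omega^2}{\kappa_q}\int_0^Tq^2dt,\tag{S5}
$$

where a term with vanishing integrand is omitted.

If $f=0$, there is a second estimate. The Bures angle between the evolutions with and without $\delta$ is initially at most $|\delta q(0)|/2$. It does not increase under common operations, and a Hamiltonian perturbation increases it at a rate no greater than the perturbation's norm. The angle between the two record distributions is at least $|\delta|\sqrt{\mathcal F}/2+o(\delta)$, so

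$$
\sqrt{\mathcal F}\le|q(0)|+\Omega\int_0^T|q|\,dt.\tag{S6}
$$

The choice $q=0$ in Eq. (S5) gives the first bound in Eq. (4). The choice

$$
q=\frac{2\Omega}{\kappa}\big[1-e^{-\kappa(t-T/2)/2}\big]
$$

has $f=0$ and $|q|\le e^{\kappa T/4}\Omega|t-T/2|$. Inserting it into Eqs. (S5) and (S6) gives the other two.

For $\kappa=0$ we may instead take $q=\Omega(t-T)$. Then $U_T=1$, so Eq. (S6) covers any final measurement of the whole system. This gives $\mathcal I\le(\Omega T+\Omega^2T^2/2)^2$, as claimed after Eq. (3).

## S3. Dynamics under a strong reference field

Remove the reference drive by displacing $P$ by $p(t)$, where $\dot p=-\Omega u-\kappa p/2$ and $p(0)=0$. The dissipators keep their form, and

$$
H=\frac\Omega2\big[X(\sigma_x+\varepsilon)-(P+p)\sigma_y\big].
$$

In window $I_j$ choose $\Omega p=\Lambda_j=(2\pi\ell-\varphi_j)/|I_j|$, with $\ell$ a large integer. The jumps of $p$ can be smoothed so that $u$ is finite. A change $\Delta p$ alters the state by at most $\Omega\int|\Delta p|\,dt$ in trace norm, which can be made arbitrarily small.

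Consider one window in the frame rotating about $y$ at the rate $\Lambda=\Lambda_j$. The generator takes the form

$$
\mathcal G(t)=\mathcal G_0+\sum_{m=\pm1,\pm2}e^{im\Lambda t}\mathcal G_m.
$$

Its average $\mathcal G_0$ consists of the Hamiltonian $\Omega(\varepsilon X-P\sigma_y)/2$, the photon loss, and the qubit dissipator

$$
\mathcal L_q=\frac{\kappa_q}4\mathcal L[\sigma_y]+\frac{\kappa_q+\gamma_q}8\big(\mathcal L[\sigma_x]+\mathcal L[\sigma_z]\big).
$$

This dissipator damps both $\sigma_x$ and $\sigma_z$ at the rate $\Gamma$.

Let $\mathcal U_{t,s}$ be the exact propagator and $\bar\rho_s=e^{s\mathcal G_0}\rho$. Duhamel's formula and one integration by parts give

$$
\mathcal U_{t,0}\rho-\bar\rho_t=\sum_m\frac1{im\Lambda}\Big\{\big[e^{im\Lambda s}\mathcal U_{t,s}\mathcal G_m\bar\rho_s\big]_0^t-\int_0^te^{im\Lambda s}\,\mathcal U_{t,s}\big[\mathcal G_m\mathcal G_0-\mathcal G(s)\mathcal G_m\big]\bar\rho_s\,ds\Big\}.
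$$

The propagator contracts the trace norm. By the Cauchy–Schwarz inequality, the remaining trace norms are bounded by quadrature moments of $\bar\rho_s$ of order at most six. These moments are finite, independent of $\ell$, and uniformly bounded for bounded $\varepsilon$.

Summing over the finitely many windows, the exact and averaged records differ by $O(1/\ell)$ in total variation.

Under $\mathcal G_0$, the qubit-valued density $\varrho(P)=\langle P|\rho|P\rangle$ obeys the closed equation

$$
\partial_t\varrho=\partial_P\Big[\Big(\Omega\varepsilon+\frac\kappa2P\Big)\varrho\Big]+\frac\kappa2\partial_P^2\varrho+\frac{i\Omega P}2[\sigma_y,\varrho]+\mathcal L_q\varrho .\tag{S7}
$$

Readouts and resets act on $\varrho(P)$ pointwise, so this equation determines the whole record, including measurement back-action. It describes a qubit rotated by the classical diffusion in Eq. (8). Starting from $|g\rangle$, and assigning $s_j=1$ to the outcome $g$, gives the conditional mean stated there.

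Two consequences follow. First, the mean-square error of a bounded estimator converges to its value in the model (8), uniformly for bounded $\varepsilon$.

Second, the Fisher information of that model is a lower bound on $\mathcal F_{\rm opt}$. At finite $\ell$ the outcome distributions $\pi_\varepsilon$ satisfy

$$
\|\sqrt{\pi_\varepsilon}-\sqrt{\pi_{\varepsilon'}}\|_2\le\tfrac12|\varepsilon-\varepsilon'|\sqrt{\mathcal F_{\rm opt}},
$$

and this inequality survives the limit $\ell\to\infty$. The same argument applies when the supremum is restricted to the controls listed in the theorem.

## S4. Estimation with windows of decreasing length

**The quantity to be estimated.** For $0\le t\le b$ define $Q(t)=e^{\kappa t/2}[P(t)-P(t+D)]$. The drift cancels in Eq. (8), leaving

$$
dQ=\sqrt\kappa\,e^{\kappa t/2}\,[dW(t)-dW(t+D)].
$$

The two noise increments are independent because $b\le D$. Put $Q_*=Q(0)$ and $\Delta=\sup_{t\le b}|Q(t)-Q_*|$, and let $\|\cdot\|$ denote the root mean square. Doob's inequality and $\kappa b\le1/2$ give

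$$
\|\Delta\|^2\le8(e^{\kappa b}-1)\le10.4\,\kappa b.\tag{S8}
$$

The variable $Q_*$ is Gaussian, with variance $2(1-e^{-\kappa D/2})\le\kappa D$ and mean $\varepsilon\,m(D)$, where

$$
m(t)=\frac{2\Omega}\kappa(1-e^{-\kappa t/2})\ge\Omega t\,e^{-\kappa t/4}.\tag{S9}
$$

**The windows.** Set

$$
\mu=\frac{V^2}7,\qquad n=\Big\lceil\frac{64}{\mu^2}+\Gamma b\Big\rceil,\qquad\tau=\frac b{8n},\qquad\lambda_k=\frac{2^k}{\Omega\tau}.
$$

For each level $k=0,\dots,K$, take $n(k+1)$ windows with weight $\int_Ie^{-\kappa t/2}dt=2^{-k}\tau$, all placed consecutively from $t=0$. Their total weight is below $4n\tau=b/2$, so they fit in $[0,b]$. Each has length at most $2\tau$, so $\Gamma|I|\le1/4$.

Pair each window $I$ with $I+D$. Fill the remaining time with windows whose outcomes are discarded.

For each pair, choose the phases $\varphi,\varphi'$ independently and uniformly from $\{0,\pi/2,\pi,3\pi/2\}$. From the two outcomes form $z=ss'e^{i(\varphi-\varphi')}$. Given the path $P$, these unit-modulus variables are independent. At level $k$,

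$$
\mathbb E[z\mid P]=\mu_I\,e^{iQ_I/\lambda_k},\qquad\mu_I=\frac{V^2e^{-2\Gamma|I|}}4\ge\mu,\qquad|Q_I-Q_*|\le\Delta,\tag{S10}
$$

where $Q_I$ is a weighted average of $Q$ over $I$.

**The estimator.** We unwrap the phases as in Ref. [13]. Let $\bar z_k$ be the average of $z$ at level $k$, and set $\hat Q_{K+1}=0$. For $k=K,\dots,0$, let $\hat Q_k$ be the number nearest to $\hat Q_{k+1}$ with $\hat Q_k/\lambda_k=\arg\bar z_k$ modulo $2\pi$, taking $\arg0=0$. Each step moves the estimate by at most $\pi\lambda_k$. The output is the bounded estimator $\hat\varepsilon=\hat Q_0/m(D)$.

**The error.** Call level $k$ *good* if $\bar z_ke^{-iQ_*/\lambda_k}$ is nonzero and its argument $\theta_k$ satisfies $|\theta_k|<\pi/3$. Otherwise call it *bad*.

Suppose first that $|Q_*|\le\pi\lambda_{K+1}/3$. If levels $K,\dots,k$ are good, then $\hat Q_k=Q_*+\lambda_k\theta_k$. This follows by induction, since that number lies at a distance less than $\pi\lambda_k/3+\pi\lambda_{k+1}/3=\pi\lambda_k$ from $\hat Q_{k+1}$. There are two cases.

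*Some level is bad.* If $k$ is the largest bad level, then

$$
|\hat Q_0-Q_*|\le\frac\pi3\lambda_{k+1}+\pi\sum_{j\le k}\lambda_j\le\frac{8\pi}3\lambda_k.
$$

For $\Delta>\pi\lambda_k/6$ this is at most $16\Delta$. Otherwise the event $E_k=\{k\text{ is bad and }\Delta\le\pi\lambda_k/6\}$ occurs.

When $\Delta\le\pi\lambda_k/6$, every mean in Eq. (S10) lies inside the good sector, at a distance of at least $\mu/2$ from both boundary lines. Hoeffding's inequality for the two normal components gives

$$
\Pr(E_k)\le2e^{-n(k+1)\mu^2/8}.
$$

*All levels are good.* The error is $\lambda_0|\theta_0|$, which is at most $2\Delta$ if $\Delta>\pi\lambda_0/6$. Otherwise $\mathbb E[\bar z_0\mid P]$ has modulus at least $\sqrt3\mu/2$ and argument within $\Delta/\lambda_0$ of $Q_*/\lambda_0$.

Write $\zeta=\bar z_0-\mathbb E[\bar z_0\mid P]$, so that $\|\zeta\|\le n^{-1/2}$. The angle between $\bar z_0$ and its conditional mean is below $\pi/2$, and its sine is at most $2|\zeta|/(\sqrt3\mu)$. The angle is therefore at most $2|\zeta|/\mu$, and the error is at most $\Delta+2\lambda_0|\zeta|/\mu$.

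Finally, if $|Q_*|>\pi\lambda_{K+1}/3$, the error is at most $4|Q_*|$. This contribution vanishes as $K\to\infty$, uniformly for $|\varepsilon|\le\varepsilon_{\max}$. Minkowski's inequality now gives

$$
\|\hat Q_0-Q_*\|\le16\|\Delta\|+\frac{2\lambda_0}{\mu\sqrt n}+\frac{8\sqrt2\,\pi}{3}\lambda_0\sum_{k\ge0}2^ke^{-n(k+1)\mu^2/16}+o_K(1).
$$

For $n\mu^2\ge64$, summing the geometric series bounds the third term by $2\lambda_0/(\mu\sqrt n)$. With Eq. (S8) and $\lambda_0=8n/(\Omega b)$,

$$
\|\hat Q_0-Q_*\|\le52\sqrt{\kappa b}+\frac{32\sqrt n}{\mu\,\Omega b}+o_K(1).
$$

Add the standard deviation of $Q_*$ and divide by $m(D)$. Choose $K$, and then $\ell$, large enough that the remainders are absorbed by changing $32$ to $33$. Since $n\le65\mu^{-2}(1+\Gamma b)$, Eq. (9) follows.

## S5. Estimation with equal windows

Take $J=T/\tau$ windows with $\varphi_j=\pi/2$, and shift the working point to $\varepsilon=0$. Write $r=e^{-\kappa\tau/2}$ and $\Phi_j=\Omega\int_{I_j}P\,dt$. At the working point the $\Phi_j$ are centered Gaussian variables. They have a common variance $x_0\le x$, and covariance $xr^{|j-k|}$ for $j\ne k$.

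Put $A=V^2e^{-2\Gamma\tau-x_0}$. The outcomes have unit variance and, for $j\ne k$, covariance $A\sinh(xr^{|j-k|})$.

Let $R_l$ be the matrix with entries $r^{l|j-k|}$. For $l\ge1$, the Fourier transform of $e^{-l\kappa|t|/2}$ is at most $l$ times that of $e^{-\kappa|t|/2}$. Hence $R_l\le lR_1$ as matrices. Expanding the hyperbolic sine gives

$$
\operatorname{Cov}(s)\le\mathbb 1+Ax\cosh x\;R_1.\tag{S11}
$$

With $n=b/\tau$, consider the statistic

$$
Z=\sum_{j=1}^{J-1}h_j(rs_j-s_{j+1}),\qquad h_j=\frac{\min\{j,J-j,n\}}n.
$$

Its weights satisfy $h_0=h_J=0$, $\sum h_j^2\le\sum h_j=D/\tau$, and $\sum(h_j-h_{j-1})^2=2\tau/b$.

We have $\mathbb EP(t)=-\varepsilon m(t)$ and $m(t+\tau)-rm(t)=m(\tau)=\sqrt{rx}$. Therefore

$$
\partial_\varepsilon\mathbb EZ=\Omega D\sqrt{Arx}.
$$

For a sequence with covariance $R_1$, the combinations $rs_j-s_{j+1}$ are uncorrelated and have variance $1-r^2\le\kappa\tau$. The identity term in Eq. (S11) contributes

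$$
\sum_j(rh_j-h_{j-1})^2=r\sum_j(h_j-h_{j-1})^2+(1-r)^2\sum_jh_j^2.
$$

Thus

$$
\operatorname{Var}Z\le A\,\kappa D\,x\cosh x+\frac{2\tau}b+\frac{\kappa^2\tau D}4.
$$

The Cramér–Rao inequality $\mathcal F\ge(\partial_\varepsilon\mathbb EZ)^2/\operatorname{Var}Z$ gives Eq. (10).

## S6. Proof of the theorem

**Left side of Eq. (6).** Suppose $\kappa T\le1$. Using $\Omega T\ge1$ and $\kappa_q\le\Omega$, the last two bounds in Eq. (4) are at most $\sqrt e\,\Omega^4T^3/(3\kappa_q)$ and $9\sqrt e\,(\Omega T)^4/16$. Both numerical factors are below one, so $1/\mathcal F_{\rm opt}$ is at least each term of $\Sigma(\kappa_q)$. If $\kappa T>1$, the loss term is the largest of the three, and the first bound suffices.

**Right side of Eq. (6).** The van Trees inequality [18] bounds the prior-averaged mean-square error below by the inverse of the sum of the averaged Fisher information and the prior's Fisher information. For the cosine-squared prior on $[-\varepsilon_{\max},\varepsilon_{\max}]$, it gives

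$$
\sup_\varepsilon(\delta\varepsilon)^2\ge\frac1{\mathcal F_{\rm opt}+\pi^2/\varepsilon_{\max}^2}.
$$

Letting $\varepsilon_{\max}\to\infty$, the right side of Eq. (9) bounds $\mathcal F_{\rm opt}^{-1/2}$. For $\kappa T\le1$, the choice $b=T/2$ gives the claim.

For $\kappa T>1$, use Eq. (10) with $J=2\lceil\Omega T\rceil$ and $b=T/2$. Then $1/4\le\Omega\tau\le1/2$, and

$$
1/\mathcal F_{\rm opt}=O\big[\kappa/(\Omega^2T)+(\Omega T)^{-3}\big]=O\big[\kappa/(\Omega^2T)\big].
$$

**Equation (7).** By passing to subsequences, it suffices to treat two cases. Fix a small $\eta>0$.

If $\kappa T\to0$, use Eq. (9) with $b=\eta T$. The condition $T/t_c\to\infty$ implies $(1+\Gamma b)/(\Omega b)^2=o(\kappa T)$. Hence

$$
\limsup\frac{\Omega^2T}{\kappa\,\mathcal F_{\rm opt}}\le\Big(\frac{1+52\sqrt\eta}{1-\eta}\Big)^2.
$$

If $\kappa T$ stays bounded away from zero, use Eq. (10) with $\Omega\tau\to\eta$ and $b/T\to\eta$. After multiplication by $\Omega^2T/\kappa$, the terms containing $V$ are $O[\kappa\tau+\kappa\tau/(\kappa T)^2]$. They vanish as $\kappa/\Omega\to0$, so

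$$
\limsup\frac{\Omega^2T}{\kappa\,\mathcal F_{\rm opt}}\le\frac{\cosh(\eta^2)}{1-\eta}.
$$

Letting $\eta\to0$ and using the first bound in Eq. (4) completes the proof. ∎

## S7. Comparison with Ramsey and echo measurements

Consider a run of length $t$ in the model (8), with any fixed sequence of $\pi$ pulses and one final readout. The qubit acquires a phase $\Omega\int_0^twP\,dt'$ with $|w|\le1$. This phase is Gaussian, with mean $\alpha\varepsilon$ and variance $\sigma^2$, where $|\alpha|\le\Omega^2t^2/2$. The fringe contrast is $Ve^{-\Gamma t-\sigma^2/2}$, so the best choice of bias phase gives

$$
\mathcal F=V^2\alpha^2e^{-2\Gamma t-\sigma^2}.
$$

Without dissipation and with $V=1$, a single pulse at $t/2$ gives $\sigma=0$ and $\mathcal F=(\Omega t)^4/16$. This is the result of Ref. [7].

With photon loss, the Fisher information $\alpha^2/\sigma^2$ of the phase cannot exceed that of the whole diffusion path, which is $\Omega^2t/\kappa$. Since $\sigma^2e^{-\sigma^2}\le1/e$, independent runs of total length $T$ give at most $\Omega^2T/(e\kappa)$.

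With qubit decoherence, $\mathcal F/t\le\Omega^4t^3e^{-2\Gamma t}/4$. Maximizing over $t$, independent runs give $O(\Omega^4T/\Gamma^3)$. When photon loss is negligible, this falls short of the value guaranteed by Eq. (6) by a factor of order $(\Gamma T)^2$.
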